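# Feedback Gain of the Gaussian Broadcast Channel with Rate-Limited Feedback via a Robust Data Processing Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the capacity region of the two-receiver Gaussian broadcast channel with independent noises grows with the rate $r$ of its feedback links. For equal noise variances, the excess of $R_1+R_2$ over the no-feedback capacity along the boundary of the region is of order $\sqrt{m\min\{m,r\}}$, where $m=\min\{R_1,R_2,1\}$. This holds with universal constants, at every power and every feedback rate. In particular, the gain follows a square-root law, so the number of message bits gained per feedback bit is unbounded as $r\to0$. For unequal variances, the whole region grows by only $O(r)$, and feedback from the weaker receiver attains this order. We also determine the crossover between the two laws for the sum capacity, and we extend the square-root law to discrete channels with positive dispersion. The converse rests on a data processing inequality along the Gaussian channel that tolerates weak dependence between the noise and the other variables. The coding scheme uses short random codebooks at their decoding threshold and lets the codebooks themselves carry data.

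## 1 Introduction

This paper characterizes the order of the capacity gain that rate-limited feedback provides on the Gaussian broadcast channel. Section 1.1 presents the problem and its history. Section 1.2 introduces the inequality behind the converse, and Section 1.3 lists the results.

### 1.1 Broadcast Channels with Rate-Limited Feedback

Feedback does not increase the capacity of a memoryless point-to-point channel, nor that of a physically degraded broadcast channel [6]. It can enlarge the capacity region of other broadcast channels. Dueck [5] gave the first example, and Ozarow and Leung [17] showed this for the Gaussian channel with independent noises. General inner bounds appear in [22, 25], and the high-power sum capacity with perfect feedback was found in [9].

Perfect feedback returns a real number after every channel use, whereas a practical feedback link has a small rate. A basic question is how much capacity a feedback link of rate $r$ buys. Wu and Wigger [27] proved that every $r>0$ gives a strict improvement for a large class of channels in which one receiver is strictly stronger than the other. That class excludes receivers of equal strength, and their result does not bound the improvement from above. The outer bound of [17] does not depend on $r$. To our knowledge, the order of the gain was not known for any Gaussian broadcast channel with independent noises.

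**Our work.** We find this order for all such channels with two receivers. It is $\sqrt r$ when the noise variances are equal and $r$ when they differ. In the equal case, our inner and outer bounds match up to a universal factor in the gain, along the entire boundary. We do not determine the exact capacity region.

**Analogy with erasure channels.** On an erasure broadcast channel, acknowledgments reveal which packets reached the wrong receiver. A single later transmission can then repair a loss at both receivers [10, 26], even if only one receiver sends acknowledgments [13]. A similar opportunity exists on the Gaussian channel. A random code of length $\ell$ and rate equal to capacity is decoded by each receiver with probability about $1/2$. A receiver that fails lacks about $\sqrt\ell$ nats [19, 23]. One acknowledgment bit per block can therefore save about $\sqrt\ell$ nats.

The difficulty is that using a code of length $\ell$ also loses about $\sqrt\ell$ nats. We remove this loss by making the codebook of each block a message-bearing symbol that both receivers decode.

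**Related work.** Passive feedback with additive noise was studied in [18, 20], which ask when such feedback enlarges the region. Vahid [24] gave outer bounds for erasure channels with rate-limited feedback of the channel state. Gains with infinite slope in the rate of an auxiliary link are known for encoder cooperation on multiple-access channels [12, 16].

### 1.2 A Robust Data Processing Inequality along the Gaussian Channel

Suppose the noise is independent of an input $X$ and an auxiliary variable $T$. Then a noisier observation of $X$ carries less information about $T$. This fact drives the converse without feedback. With feedback, the natural auxiliary variable contains future outputs, which depend on the present noise. The feedback rate bounds this dependence, but only in relative entropy.

We show that a dependence of size $a$ can be removed by changing the noise variance by a relative amount $\tau$, at an additive cost $a/\tau$. If the receivers already have different variances, the cost is linear in $a$. If they do not, optimizing over $\tau$ gives $\sqrt a$.

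The proof uses Borell's reverse hypercontractivity [3]. This tool was brought into converse proofs by Liu, van Handel and Verdú [15]. Liu and Özgür [14] used it to trade noise variance against conditional entropy for the relay channel, and our inequality is in the same spirit. Auxiliary variables built from the past of one output and the future of another are classical [8]. El Gamal, Gohari and Nair [7] used noise-dependent ones for the relay channel.

### 1.3 Contributions

For equal variances, we characterize the capacity region up to a universal factor in the feedback gain (Theorem 6). For unequal variances, we prove a linear outer bound on the whole region and show that its order is attained (Theorem 7). These results give the crossover law for the sum capacity (Corollary 8). The square-root law also holds for two identical discrete memoryless channels with positive dispersion (Theorem 9).

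The two main tools are the robust data processing inequality (Theorem 3) and a coding scheme with one feedback bit per block (Proposition 5).

## 2 Preliminaries and Reviews

### 2.1 Notations

Logarithms are natural, and rates are in nats. We write $\mathsf C(x)=\frac12\log(1+x)$. Relative entropy, entropy, differential entropy and mutual information are denoted by $\mathsf{KL}$, $H$, $h$ and $I$. For a sequence $(Y_{k,i})_{i\le n}$, we write $Y_k^{<i}$ and $Y_k^{>i}$ for the parts before and after time $i$, and $Y_k^n$ for the whole sequence. The letter $Z$ without subscripts denotes a standard Gaussian vector independent of everything else.

### 2.2 The Channel Model

At time $i$, receiver $k\in\{1,2\}$ observes
$$Y_{k,i}=X_i+Z_{k,i},\qquad Z_{k,i}\sim\mathcal N(0,N_k),\qquad N_1=1,\quad N_2=1+\delta,\quad \delta\ge0 .$$
All noise variables are independent. The messages $M=(M_1,M_2)$ are independent and uniform, with rates $R_1,R_2$. Receiver $k$ estimates $M_k$ from $Y_k^n$.

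As in [27], after time $i$ receiver $k$ sends the transmitter a symbol $F_{k,i}\in\mathcal F_{k,i}$. This symbol is a function of the outputs it has seen so far, and the alphabets satisfy
$$\prod_{i=1}^n|\mathcal F_{k,i}|\le e^{nr_k}.$$
The input $X_i$ is a function of $M$ and the earlier feedback symbols, with $\sum_i\mathbb E X_i^2\le nP$ for a given $P>0$.

Let $\mathscr C$ be the closure of the set of rate pairs achievable with vanishing error probability. Let $C_{\rm sum}$ be the maximum of $R_1+R_2$ over $\mathscr C$. Throughout,
$$r=r_1+r_2,\qquad \gamma=\min\{P,1\}.$$

### 2.3 Review of Capacity Bounds

Without feedback, $\mathscr C$ consists of the pairs satisfying, for some $\alpha\in[0,1]$,
$$R_1\le\mathsf C(\alpha P),\qquad R_2\le R_2(\alpha):=\mathsf C(P/N_2)-\mathsf C(\alpha P/N_2);$$
see [2, 4]. Its sum capacity is $\mathsf C(P)$. For $\delta=0$, it is the triangle $R_1+R_2\le\mathsf C(P)$.

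With arbitrary feedback, the cut-set bounds [8] give
$$R_1,R_2\le\mathsf C(P)\le P/2,\qquad R_1+R_2\le\mathsf C(2P)\le\mathsf C(P)+\gamma/2. \tag{1}$$

For a real $X$ with $\mathbb EX^2\le P$ and any random variable $U$, define
$$\iota(u)=I(X;X+\sqrt uZ\mid U),\qquad u>0.$$
The function $u\,\iota(u)$ is nondecreasing, because mutual information is concave in the signal-to-noise ratio [11]. The function $h(X+\sqrt uZ\mid U)$ is also nondecreasing. Hence, for $0<\tau\le\frac12$,
$$\iota(1-\tau)-\iota(1+\tau)\le\min\Big\{\frac{2\tau\,\iota(1)}{1-\tau^2},\ \frac12\log\frac{1+\tau}{1-\tau}\Big\}\le\frac83\,\tau\min\Big\{\iota(1),\frac12\Big\}. \tag{2}$$

### 2.4 Review of Reverse Hypercontractivity

Fix $x\in\mathbb R^d$ and let $\nu_u=\mathcal N(x,uI)$. For a Brownian motion $(\xi_u)$ started at $x$ and for $0<s<t$, put
$$\mathsf Kf(y)=\mathbb E[f(\xi_s)\mid\xi_t=y].$$
After standardization, $\mathsf K$ is the Gaussian noise operator with correlation $\sqrt{s/t}$. We use the convention $\|f\|_{L^0(\nu)}=\exp\mathbb E_\nu\log f$.

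**Lemma 1** (Borell [3]). *Let $q<p<1$ satisfy $(1-q)s=(1-p)t$. For every nonnegative $f\in L^1(\nu_s)$,*
$$\|\mathsf Kf\|_{L^q(\nu_t)}\ge\|f\|_{L^p(\nu_s)}.$$

We also use the Donsker–Varadhan inequality $\mathbb E_\pi\psi\le\mathsf{KL}(\pi\|\nu)+\log\mathbb E_\nu e^\psi$.

## 3 Behavior of Mutual Information under Weakly Dependent Noise

### 3.1 Relative Entropy along the Heat Flow

Relative entropy decreases when both of its arguments evolve by the heat flow. The next lemma allows the first argument to be changed as well, at either end of the flow. Its proof is in Appendix A.1.

**Lemma 2.** *Let $0<s<t$, let $\mu,\pi$ be probability measures on $\mathbb R^d$, and let $\mu'=\mu*\mathcal N(0,(t-s)I)$. Then*
$$\mathsf{KL}(\pi\|\mu')\le\mathsf{KL}(\nu_s\|\mu)+\frac t{t-s}\,\mathsf{KL}(\pi\|\nu_t), \tag{3}$$
$$\mathsf{KL}(\nu_t\|\mu')\le\mathsf{KL}(\pi\|\mu)+\frac s{t-s}\,\mathsf{KL}(\pi\|\nu_s). \tag{4}$$

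### 3.2 Robust Data Processing along the Gaussian Channel

Lemma 2 concerns a deterministic input $x$. Appendix A.2 extends it to an arbitrary input, which gives the following.

**Theorem 3.** *Let $(T,X,Y)$ have any joint law, with $X,Y\in\mathbb R^d$ and $T$ in a standard Borel space. For $N>0$, put*
$$a=\mathbb E\,\mathsf{KL}\big(P_{Y|T,X}\,\|\,\mathcal N(X,NI)\big).$$
*Then, for $0<s<N<t$,*
$$I(T;Y)\le I(T;X+\sqrt sZ)+\frac{N}{N-s}\,a, \tag{5}$$
$$I(T;X+\sqrt tZ)\le I(T;Y)+\frac{N}{t-N}\,a. \tag{6}$$

For $a=0$, these are the usual data processing inequalities. The coefficients depend neither on the dimension nor on the law of $X$, and they cannot be improved.

**Example 1.** Take $d=N=1$, $T=X\sim\mathcal N(0,P)$ and $Y=(1+\epsilon)X+Z_1$, with $Z_1$ an independent standard Gaussian. Then $a=\epsilon^2P/2$. Divide (5) and (6) by $P/2$ and let $P\to0$. They become
$$(1+\epsilon)^2\le\frac1s+\frac{\epsilon^2}{1-s},\qquad \frac1t\le(1+\epsilon)^2+\frac{\epsilon^2}{t-1}.$$
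Equality holds at $1+\epsilon=1/s$ and at $1+\epsilon=1/t$, respectively.

## 4 Analysis of the Broadcast Channel

### 4.1 An Outer Bound

Applying Theorem 3 at each channel use gives a single-letter bound, proved in Appendix B.1.

**Proposition 4.** *Consider a sequence of codes with rates $(R_1,R_2)$ and vanishing error probability. For each blocklength there is a pair $(U,X)$ with $\mathbb EX^2\le P$ such that, whenever $0<s<N_2$, $t>1$ and $s\le t$,*
$$R_2\le\mathsf C(P/N_2)-\iota(N_2)+o(1), \tag{7}$$
$$R_1\le\iota(1)+\big[\iota(s)-\iota(t)\big]+\frac{r_1}{t-1}+\frac{N_2\,r_2}{N_2-s}+o(1). \tag{8}$$

### 4.2 A Coding Scheme with One Feedback Bit per Block

Suppose the receivers observe conditionally independent outputs of the same channel. This is either the Gaussian channel with $\delta=0$ or a discrete memoryless channel. Fix an input law $P_X$ with mutual information $C'>0$. In the Gaussian case, take $P_X=\mathcal N(0,P')$ with $P'<P$.

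A *layered input* of length $\ell$ consists of independent variables $U$ and $J$, with $J$ uniform on $\{1,\dots,Q\}$, and a block $\mathbf X=x(U,J)$ with law $P_X^{\otimes\ell}$. Let $\mathbf Y_1,\mathbf Y_2$ be the output blocks. Let $B\in\{0,1\}$ be a function of $(U,\mathbf Y_1)$, and define
$$\lambda_k=-\log P(J\mid U,\mathbf Y_k),\qquad h_0=\mathbb E\lambda_1=\mathbb E\lambda_2,\qquad g=\mathbb E[B(\lambda_2-\lambda_1)].$$
Thus $g$ measures how well the bit $B$ identifies the blocks on which receiver 1 is better informed. Note that $g\le h_0$. The next result is proved in Appendix B.2.

**Proposition 5.** *Let $L=2\ell+(2h_0-g+2\log2)/C'$, and assume $r_1\ge1/\ell$. Then $\mathscr C$ contains every pair satisfying*
$$R_1,R_2\ge\frac{\log Q}{L},\qquad R_1+R_2\le C'+\frac{g-2\log2}{L}.$$

In Appendix B.3 we take $U$ to be a random codebook and obtain $g$ of order $\sqrt\ell$.

### 4.3 Capacity Region for Equal Noise Variances

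Our main result combines the two propositions. The proof is in Appendix B.4.

**Theorem 6.** *There is a universal constant $c\in(0,1]$ with the following property. Let $\delta=0$, and let $P>0$ and $r_1,r_2\ge0$ be arbitrary. For $R_1,R_2\ge0$, put*
$$m=\min\{R_1,R_2,1\},\qquad \varphi=\sqrt{m\min\{m,r\}}.$$

*(i) If $(R_1,R_2)\in\mathscr C$, then $R_1+R_2\le\mathsf C(P)+4\varphi$.*

*(ii) If $R_1+R_2\le\mathsf C(P)+c\varphi$, then $(R_1,R_2)\in\mathscr C$.*

Only the total feedback rate appears, so one feedback link is as good as two up to constants. Also, a feedback rate equal to $m$ already gives a constant fraction of the gain from unlimited feedback.

### 4.4 Capacity Region for Unequal Noise Variances

For unequal variances the growth is linear. Part (ii) below uses the idea of Wu and Wigger [27], and we include it to show that the order in part (i) is right. Appendix B.5 contains the proof.

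**Theorem 7.** *Let $\delta>0$.*

*(i) If $(R_1,R_2)\in\mathscr C$, then for some $\alpha\in[0,1]$,*
$$R_1\le\mathsf C(\alpha P)+\Big(2+\frac2\delta\Big)r,\qquad R_2\le R_2(\alpha).$$
*If $r\le\gamma$, then also $R_1\le\mathsf C(\alpha P)+3\sqrt{\gamma r}$.*

*(ii) For each $\alpha\in(0,1)$ there is $c'=c'(\alpha,P,\delta)>0$ such that, for all $r_2\le1$,*
$$\big(\mathsf C(\alpha P)+c'r_2,\ R_2(\alpha)\big)\in\mathscr C.$$

For the sum capacity, the two laws meet at $r\asymp\gamma\delta^2$; see Appendix B.6.

**Corollary 8.** *There are universal constants $c_0,\delta_0>0$ such that the following holds. For $P,r>0$ and $0\le\delta\le\delta_0$, with $\bar r=\min\{r,\gamma\}$,*
$$\frac{c_0\,\bar r}{\delta+\sqrt{\bar r/\gamma}}\le C_{\rm sum}-\mathsf C(P)\le\frac{8\,\bar r}{\delta+\sqrt{\bar r/\gamma}}.$$

### 4.5 Discrete Memoryless Channels

Let $W$ be a channel with finite alphabets and capacity $C$. Consider the broadcast channel $W(y_1|x)W(y_2|x)$, with feedback as in Section 2.2. The proof of the following is in Appendix B.7.

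**Theorem 9.** *There is a constant $\Gamma=\Gamma(W)$ such that $C_{\rm sum}\le C+r+\Gamma\sqrt r$. If the information density has positive variance under some capacity-achieving input, then*
$$C_{\rm sum}=C+\Theta(\sqrt r)\qquad\text{as }r\to0.$$

The variance condition holds for binary symmetric channels with crossover probability in $(0,\frac12)$. It also holds for binary erasure channels with erasure probability in $(0,1)$.

## 5 Discussion

A small amount of feedback is far more valuable when the receivers are equally strong. The fluctuations of a short block then decide which receiver is better informed, and reporting them costs one bit. A fixed gap between the noise variances limits the useful block length, and the gain becomes linear.

We have not optimized the constants, and the exact coefficient of $\sqrt r$ remains open. Other natural questions are the dependence of the gain on the number of receivers and on correlation between their noises.

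## Appendix A. Proofs for Section 3

### A.1 Proof of Lemma 2 (Relative Entropy along the Heat Flow)

We may assume that the right-hand side under consideration is finite. Let $f$ be the density, with respect to $\nu_s$, of the absolutely continuous part of $\mu$. By Bayes' rule, $d\mu'/d\nu_t\ge\mathsf Kf$.

**Proof of (3).** Apply Lemma 1 with $p=0$ and $q=-(t-s)/s$. This gives
$$\log\|\mathsf Kf\|_{L^q(\nu_t)}\ge\mathbb E_{\nu_s}\log f=-\mathsf{KL}(\nu_s\|\mu).$$
The Donsker–Varadhan inequality with $\psi=q\log\mathsf Kf$ yields
$$\mathbb E_\pi[-\log\mathsf Kf]\le\frac{\mathsf{KL}(\pi\|\nu_t)}{|q|}-\log\|\mathsf Kf\|_{L^q(\nu_t)}.$$
Now use $\mathsf{KL}(\pi\|\mu')\le\mathsf{KL}(\pi\|\nu_t)+\mathbb E_\pi[-\log\mathsf Kf]$ and $1+1/|q|=t/(t-s)$.

**Proof of (4).** Apply Lemma 1 with $q=0$ and $p=1-s/t$. This gives
$$\mathsf{KL}(\nu_t\|\mu')\le-\mathbb E_{\nu_t}\log\mathsf Kf\le-\log\|f\|_{L^p(\nu_s)}.$$
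The Donsker–Varadhan inequality with $\psi=p\log f$ yields
$$-\log\|f\|_{L^p(\nu_s)}\le\frac{\mathsf{KL}(\pi\|\nu_s)}p-\mathbb E_\pi\log f.$$
Finally, $\mathbb E_\pi\log f=\mathsf{KL}(\pi\|\nu_s)-\mathsf{KL}(\pi\|\mu)$ and $1/p-1=s/(t-s)$. ∎

### A.2 Proof of Theorem 3 (Robust Data Processing)

Write $G_u=X+\sqrt uZ$. Fix a value of $T$, and let $\mathsf P$ denote the conditional law given this value.

**Proof of (5).** Let $\mu$ be the unconditional law of $G_s$, and let $\mu'=\mu*\mathcal N(0,(N-s)I)$. Define
$$\mathsf Q(dx,dy)=\mu(dy)\,\mathsf P(X\in dx\mid G_s=y),$$
and disintegrate it as $\mathsf Q_X(dx)\,\mu_x(dy)$. By the chain rule,
$$\mathsf{KL}(\mathsf P_{G_s}\|\mu)=\mathsf{KL}(\mathsf P_{X,G_s}\|\mathsf Q)=\mathsf{KL}(\mathsf P_X\|\mathsf Q_X)+\mathbb E_{\mathsf P}\,\mathsf{KL}\big(\mathcal N(X,sI)\|\mu_X\big).$$
Let $\mu_x'=\mu_x*\mathcal N(0,(N-s)I)$. The second marginal of $\mathsf Q_X(dx)\,\mu'_x(dy)$ is $\mu'$. By data processing, followed by (3) for each $x$,
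$$
\begin{aligned}
\mathsf{KL}(\mathsf P_Y\|\mu')&\le\mathsf{KL}(\mathsf P_X\|\mathsf Q_X)+\mathbb E_{\mathsf P}\,\mathsf{KL}(\mathsf P_{Y|X}\|\mu'_X)\\
&\le\mathsf{KL}(\mathsf P_{G_s}\|\mu)+\frac N{N-s}\,\mathbb E_{\mathsf P}\,\mathsf{KL}\big(\mathsf P_{Y|X}\|\mathcal N(X,NI)\big).
\end{aligned}
$$
Average over $T$. Since $\mu'$ does not depend on $T$, the left side averages to at least $I(T;Y)$. The right side averages to the right side of (5).

**Proof of (6).** Now let $\mu$ be the unconditional law of $Y$, and set $\mathsf Q(dx,dy)=\mu(dy)\,\mathsf P(X\in dx\mid Y=y)$. With the same disintegration,
$$\mathsf{KL}(\mathsf P_Y\|\mu)=\mathsf{KL}(\mathsf P_X\|\mathsf Q_X)+\mathbb E_{\mathsf P}\,\mathsf{KL}(\mathsf P_{Y|X}\|\mu_X).$$
Let primes denote convolution with $\mathcal N(0,(t-N)I)$. Data processing and (4), with $N$ in place of $s$, give
$$
\begin{aligned}
\mathsf{KL}(\mathsf P_{G_t}\|\mu')&\le\mathsf{KL}(\mathsf P_X\|\mathsf Q_X)+\mathbb E_{\mathsf P}\,\mathsf{KL}\big(\mathcal N(X,tI)\|\mu'_X\big)\\
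&\le\mathsf{KL}(\mathsf P_Y\|\mu)+\frac N{t-N}\,\mathbb E_{\mathsf P}\,\mathsf{KL}\big(\mathsf P_{Y|X}\|\mathcal N(X,NI)\big).
\end{aligned}
$$
Averaging over $T$ proves (6). ∎

## Appendix B. Proofs for Section 4

### B.1 Proof of Proposition 4 (Outer Bound)

Let $F_k$ be all the feedback sent by receiver $k$, and let $F=(F_1,F_2)$. Define
$$U_i=(M_2,Y_2^{<i}),\qquad T_i=Y_1^{>i},\qquad a_{k,i}=I(Z_{k,i};U_i,T_i,X_i).$$
Let $(U,X)=((i,U_i),X_i)$ for an independent uniform index $i$. By causality, $Z_{k,i}$ is independent of $(U_i,X_i)$.

**(1) The feedback rate bounds the dependence.** We claim that
$$\sum_{i=1}^n a_{k,i}\le nr_k,\qquad k=1,2. \tag{9}$$
The input $X^n$ is a function of $(M,F)$. Hence $(U_i,T_i,X_i)$ is a function of $(M,F,Z_2^{<i},Z_1^{>i})$. Since the messages and all noise variables are independent,
$$a_{2,i}\le I(Z_{2,i};F\mid M,Z_1^n,Z_2^{<i}),\qquad a_{1,i}\le I(Z_{1,i};F\mid M,Z_2^n,Z_1^{>i}).$$
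By the chain rule, the two sums are at most $H(F\mid M,Z_1^n)$ and $H(F\mid M,Z_2^n)$. Given $(M,Z_1^n,F_2)$, one can reconstruct $X_i$, $Y_{1,i}$ and $F_{1,i}$ recursively in $i$. Therefore $H(F\mid M,Z_1^n)\le H(F_2)\le nr_2$. The other case is symmetric, which proves (9).

**(2) Single-letter expansion.** By Fano's inequality,
$$nR_2\le h(Y_2^n)-\sum_ih(Y_{2,i}\mid U_i)+o(n).$$
The Gaussian maximum entropy bound then gives (7).

By causality, $h(Y_1^n\mid M)\ge\sum_ih(Z_{1,i})$. Fano's inequality therefore also gives
$$nR_1\le h(Y_1^n\mid M_2)-\sum_ih(Z_{1,i})+o(n).$$
Telescoping the finite quantities $h(Y_2^{<i},Y_{1,i},Y_1^{>i}\mid M_2)$ yields
$$h(Y_1^n\mid M_2)-h(Y_2^n\mid M_2)=\sum_i\big[h(Y_{1,i}\mid U_i,T_i)-h(Y_{2,i}\mid U_i,T_i)\big]. \tag{10}$$
Since $h(Y_2^n\mid M_2)=\sum_ih(Y_{2,i}\mid U_i)$, we obtain
$$R_1\le\iota(1)+\frac1n\sum_i\big[I(T_i;Y_{2,i}\mid U_i)-I(T_i;Y_{1,i}\mid U_i)\big]+o(1). \tag{11}$$

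**(3) Robust data processing.** Because $Z_{k,i}\sim\mathcal N(0,N_k)$,
$$\mathbb E\,\mathsf{KL}\big(P_{Y_{k,i}|U_i,T_i,X_i}\,\|\,\mathcal N(X_i,N_k)\big)=a_{k,i}.$$
Put $G_{u,i}=X_i+\sqrt uZ$. Apply Theorem 3 conditionally on $U_i$, and average:
$$I(T_i;Y_{2,i}\mid U_i)\le I(T_i;G_{s,i}\mid U_i)+\frac{N_2\,a_{2,i}}{N_2-s},$$
$$I(T_i;G_{t,i}\mid U_i)\le I(T_i;Y_{1,i}\mid U_i)+\frac{a_{1,i}}{t-1}.$$
As $Z$ is independent of everything else,
$$I(X_i;G_{u,i}\mid U_i)=I(T_i;G_{u,i}\mid U_i)+I(X_i;G_{u,i}\mid U_i,T_i).$$
The last term is nonincreasing in $u$. Since $s\le t$, the average over $i$ of $I(T_i;G_{s,i}\mid U_i)-I(T_i;G_{t,i}\mid U_i)$ is at most $\iota(s)-\iota(t)$. Substituting into (11) and using (9) proves (8). ∎

### B.2 Proof of Proposition 5 (Coding Scheme)

Fix $\epsilon>0$. We use $2b$ blocks of length $\ell$, followed by a repair phase, and let $b\to\infty$ with $\ell$ fixed.

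**(1) First phase.** Draw $\lceil e^{2b(I(U;\mathbf Y_1)-\epsilon)}\rceil$ sequences $(U_1,\dots,U_{2b})$ with i.i.d. entries of law $P_U$. The index of the chosen sequence carries message data, divided between the users in any desired proportion. In addition, $M_1$ contains independent uniform symbols $J_1,\dots,J_b$, and $M_2$ contains $J_{b+1},\dots,J_{2b}$. In block $i$, send $x(U_i,J_i)$.

In the Gaussian case, send zeros instead if this input would exceed average power $P$. This event has vanishing probability because $P'<P$.

Since the $J_i$ are i.i.d., the channel from $U_i$ to $\mathbf Y_{k,i}$ is memoryless. By the random coding theorem, both receivers recover the chosen sequence with high probability. Receiver 1 then computes $B_1,\dots,B_{2b}$ and feeds them back. This uses $2b\log2\le2b\ell\,r_1$ nats.

Outside an event of vanishing probability, the tuples $(U_i,J_i,\mathbf Y_{1,i},\mathbf Y_{2,i},B_i)$ coincide with i.i.d. copies of $(U,J,\mathbf Y_1,\mathbf Y_2,B)$. We analyze the rest of the scheme for these copies.

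**(2) Repair phase.** Partition the blocks into
$$S_1=\{i\le b:B_i=1\},\qquad S_2=\{i>b:B_i=0\},$$
$$S_0=\{i\le b:B_i=0\}\cup\{i>b:B_i=1\}.$$
Receiver $k$ will decode the symbols $J_i$ for $i\in S_0\cup S_k$. These include all of its own symbols.

Put $h_1=\mathbb E[B\lambda_1]$ and $h_2=\mathbb E[(1-B)\lambda_2]$, so that $h_0+h_1+h_2=2h_0-g$. For $k=1,2$ and $j\in\{0,k\}$, the law of large numbers gives
$$\frac1b\sum_{i\in S_j}\lambda_{k,i}\to h_j\quad\text{in probability}. \tag{12}$$
For $j=0$, this holds because $\mathbb E[(1-B)\lambda_k]+\mathbb E[B\lambda_k]=h_0$ for both receivers.

For $j=0,1,2$, assign the string $(J_i)_{i\in S_j}$ to one of $\lceil e^{b(h_j+2\epsilon)}\rceil$ bins by an independent uniformly random function. This is binning for several decoders with side information [21]. Send the bits $B_i$ and the three bin indices with a point-to-point code of rate $C'-\epsilon$ and vanishing maximal error. In the Gaussian case, choose this code so that every codeword has average power at most $P$. Both receivers decode it.

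For $j\in\{0,k\}$, receiver $k$ lists all strings $(j_i)_{i\in S_j}$ with
$$\prod_{i\in S_j}P(j_i\mid U_i,\mathbf Y_{k,i})\ge e^{-b(h_j+\epsilon)}.$$
The list has at most $e^{b(h_j+\epsilon)}$ entries. By (12), it contains the true string with high probability. The probability that another entry lies in the same bin is at most $e^{-b\epsilon}$. Thus the error probability vanishes on average, and hence for some deterministic choice of codebook and bins.

**(3) Rates.** Let $b\to\infty$ and then $\epsilon\to0$. The number of channel uses divided by $b$ tends to $L$. Since $I(U,J;\mathbf Y_1)=I(\mathbf X;\mathbf Y_1)=\ell C'$, the number of message nats divided by $b$ tends to
$$2\big(I(U;\mathbf Y_1)+\log Q\big)=2(\ell C'+h_0)=C'L+g-2\log2.$$
Each user receives $\log Q$ of these, and the remainder can be divided freely. Lowering the rates if necessary gives every pair in the statement. ∎

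### B.3 Random Codebooks at the Decoding Threshold

Let $\mathbf X$ have $\ell$ i.i.d. coordinates, and let $\mathsf i(\mathbf x;\mathbf y)=\log\frac{dP_{\mathbf Y|\mathbf X=\mathbf x}}{dP_{\mathbf Y}}(\mathbf y)$ be the information density. Put $\mathsf i_k=\mathsf i(\mathbf X;\mathbf Y_k)$ and $\theta=\mathbb E\,\mathsf i_k$.

**Lemma 10.** *Suppose $p,\sigma>0$ satisfy*
$$\mathbb P(\mathsf i_1\ge\theta+\sigma,\ \mathsf i_2\le\theta-\sigma)\ge p,\qquad(\theta+1)e^{-\sigma/2}\le\tfrac14. \tag{13}$$
*Then there is a layered input with the law of $\mathbf X$, with $Q=\lceil e^\theta\rceil$ and $g\ge p\sigma/2-2$.*

*Proof.* Let $U=(\mathbf X(1),\dots,\mathbf X(Q))$ consist of independent copies of $\mathbf X$, and let $x(U,J)=\mathbf X(J)$. Set $B=1$ exactly when the distribution $P(\cdot\mid U,\mathbf Y_1)$ has entropy at most $1$. Conditioning on $(U,\mathbf Y_1)$ shows that $\mathbb E[B\lambda_1]\le1$.

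Let $E$ be the event in (13), and let $\Sigma=\sum_{j\ne J}e^{\mathsf i(\mathbf X(j);\mathbf Y_1)}$. Given $(J,\mathbf X(J),\mathbf Y_1,\mathbf Y_2)$, the mean of $\Sigma$ is $Q-1\le e^\theta$. By Markov's inequality, the event
$$E'=E\cap\{\Sigma\le e^{\theta+\sigma/2}\}$$
has probability at least $p(1-e^{-\sigma/2})\ge p/2$.

On $E'$, the posterior of receiver 1 puts mass at most $\Sigma e^{-\mathsf i_1}\le e^{-\sigma/2}$ outside the true index. Since $\log Q\le\theta+1$, its entropy is at most $\log2+\frac14<1$. Hence $B=1$ on $E'$.

For receiver 2, write
$$\lambda_2=\log Q-\mathsf i_2+\log\Lambda,\qquad\Lambda=\frac1Q\sum_je^{\mathsf i(\mathbf X(j);\mathbf Y_2)}.$$
The variable $\Lambda$ is the density of $P_{U,\mathbf Y_2}$ with respect to $P_U\otimes P_{\mathbf Y_2}$. Thus $\mathbb P(\Lambda\le e^{-u})\le e^{-u}$ for $u\ge0$, and so $\mathbb E(\log\Lambda)_-\le1$. Since $\lambda_2\ge0$ everywhere and $\log Q-\mathsf i_2\ge\sigma$ on $E'$,
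$$\mathbb E[B\lambda_2]\ge\mathbb E[\mathbf 1_{E'}\lambda_2]\ge p\sigma/2-1.$$
Subtracting the bound on $\mathbb E[B\lambda_1]$ finishes the proof. ∎

We will use this lemma under the further conditions
$$p\sigma\ge16,\qquad1\le\theta\le\ell C'. \tag{14}$$
Then $g-2\log2\ge p\sigma/4$ and $h_0\le\log Q\le2\theta$, so $2\ell\le L\le6\ell$. If $r_1\ge1/\ell$, Proposition 5 shows that $\mathscr C$ contains every pair with
$$R_1,R_2\ge\frac\theta\ell,\qquad R_1+R_2\le C'+\frac{p\sigma}{24\,\ell}. \tag{15}$$

### B.4 Proof of Theorem 6 (Equal Noise Variances)

**Part (i).** By symmetry, assume $R_1\le R_2$. Let $\Delta=R_1+R_2-\mathsf C(P)$. We may assume that $\Delta>0$ and, by continuity, that the pair is achievable.

If $r\ge m$, then (1) gives $\Delta\le\min\{R_1,\frac12\}\le m=\varphi$.

Suppose $r<m$. By (7), $\iota(1)\le\mathsf C(P)-R_2+o(1)\le R_1+o(1)$. Add (7) and (8) with $s=1-\tau$ and $t=1+\tau$, and apply (2). In the limit,
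$$\Delta\le\frac83\tau m+\frac r\tau\qquad\text{for all }0<\tau\le\tfrac12.$$
If $r=0$, let $\tau\to0$. Otherwise take $\tau=\frac12\sqrt{r/m}$, which gives $\Delta\le\frac{10}3\sqrt{mr}\le4\varphi$.

**Part (ii).** If $\varphi=0$, time sharing suffices, so assume $\varphi>0$. Since $c\le1$ and $\varphi\le m$, the hypothesis gives $2m\le P/2+m$. Hence $m\le\min\{P/2,1\}$. By symmetry, assume $r_1\ge r/2$.

*Step 1: a uniform central limit estimate.* Consider the input $X\sim\mathcal N(0,m)$, and put $v=m/(1+m)\in[m/2,1/2]$. The centered single-letter information densities are
$$D_k=\frac{(X+Z_k)^2}{2(1+m)}-\frac{Z_k^2}2,\qquad k=1,2.$$
Factoring the difference of squares shows that $D_k/\sqrt v$ has the law of a product of two independent standard Gaussians. Moreover,
$$\mathrm{Cov}(D_1,D_2)=\mathrm{Var}\big(\mathbb E[D_1\mid X]\big)=v^2/2.$$
So $(D_1,D_2)/\sqrt v$ has unit variances, correlation in $[0,\frac14]$, and universally bounded third moments.

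By the Berry–Esseen theorem for convex sets in $\mathbb R^2$ [1], there are universal constants $p>0$ and $\ell_0$ such that the first condition in (13) holds for all $\ell\ge\ell_0$, with
$$\sigma=\sqrt{\ell v},\qquad\theta=\ell\,\mathsf C(m).$$

*Step 2: the block length.* Take $\ell=\lceil A/\min\{m,r\}\rceil$, with $A\ge\max\{2,\ell_0\}$. Then $r_1\ge1/\ell$ and $\sigma^2\ge A/2$. Since $v/2\le\mathsf C(m)\le v$, we have $\sigma^2/2\le\theta\le\sigma^2$. For a large universal $A$, conditions (13) and (14) therefore hold with $C'=\mathsf C(P')$, for every $P'\in(m,P)$.

*Step 3: the remaining power.* Take the layered input from Lemma 10. Add to it an independent vector $\mathbf X_0\sim\mathcal N(0,(P'-m)I_\ell)$, and include $\mathbf X_0$ in $U$. The new input has law $\mathcal N(0,P')^{\otimes\ell}$. Given $U$, the vector $\mathbf X_0$ can be subtracted from both outputs, so $Q$, $h_0$ and $g$ are unchanged.

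Thus (15) applies. We have $\theta/\ell\le m/2<\min\{R_1,R_2\}$. Since $\ell\le2A/\min\{m,r\}$,
$$\frac{p\sigma}{24\ell}=\frac p{24}\sqrt{\frac v\ell}\ge\frac{p}{48\sqrt A}\,\varphi.$$
Let $P'\uparrow P$. As $\mathscr C$ is closed, part (ii) holds with $c=p/(48\sqrt A)$. ∎

### B.5 Proof of Theorem 7 (Unequal Noise Variances)

**Part (i).** In Proposition 4, define $\alpha\in[0,1]$ by $\iota(N_2)=\mathsf C(\alpha P/N_2)$. Then (7) reads $R_2\le R_2(\alpha)+o(1)$. As in [2], the conditional entropy power inequality
$$e^{2h(X+\sqrt{N_2}Z\mid U)}\ge e^{2h(X+Z\mid U)}+2\pi e\,\delta$$
gives $\iota(1)\le\mathsf C(\alpha P)$. With $s=t=1+\delta/2$, inequality (8) becomes
$$R_1\le\mathsf C(\alpha P)+\frac2\delta r_1+\Big(2+\frac2\delta\Big)r_2+o(1).$$

For the second bound, assume $0<r\le\gamma$. Take $s=1-\tau$ and $t=1+\tau$ with $\tau=\frac12\sqrt{r/\gamma}$. We have $N_2/(N_2-s)\le1/\tau$ and $\min\{\iota(1),\frac12\}\le\gamma/2$. By (2) and (8),
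$$R_1\le\mathsf C(\alpha P)+\frac43\tau\gamma+\frac r\tau+o(1)\le\mathsf C(\alpha P)+3\sqrt{\gamma r}+o(1).$$
Pass to a subsequence along which $\alpha$ converges. The resulting outer region is closed, so it contains $\mathscr C$.

**Part (ii).** Let $X=U+X'$, with independent $U\sim\mathcal N(0,(1-\alpha)P)$ and $X'\sim\mathcal N(0,\alpha P)$. Then $I(U;Y_2)=R_2(\alpha)$. Put
$$V=\mathbf 1\{Y_2>U\},\qquad\eta=I(X';V\mid U,Y_1),\qquad\kappa=I(U;Y_1)-I(U;Y_2).$$
We have $\kappa>0$ because $\delta>0$. We have $\eta>0$ because $\mathbb P(V=1\mid X')$ is strictly increasing in $X'$, and $X'$ is nondegenerate given $(U,Y_1)$. Let $\beta=\min\{\kappa,1\}\,r_2$.

Use two phases of length $n$, each with independent Gaussian superposition codebooks. All rates and powers below are reduced by an arbitrarily small amount.

In the first phase, the $U$-codeword carries data for user 2 at rate $I(U;Y_2)$. The $X'$-codeword carries data for user 1 at rate $\mathsf C(\alpha P)+\beta\eta$. Both receivers decode the $U$-codeword, and receiver 2 feeds back $V_i$ for $i\le\beta n$.

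In the second phase, the $U$-codeword is indexed by these feedback bits together with new data for user 2 at rate $I(U;Y_2)$. Receiver 2 knows the bits, so it decodes its data. Receiver 1 decodes the whole index because $\beta\log2<\kappa$. It then decodes a new $X'$-codeword of rate $\mathsf C(\alpha P)$.

Finally, receiver 1 decodes the first $X'$-codeword from its own outputs and the $\beta n$ bits $V_i$. These observations form a memoryless channel with average mutual information $\mathsf C(\alpha P)+\beta\eta$. The overall rates are $\mathsf C(\alpha P)+\beta\eta/2$ and $R_2(\alpha)$, so we may take $c'=\eta\min\{\kappa,1\}/2$. ∎

### B.6 Proof of Corollary 8 (Crossover for the Sum Capacity)

Put $c_1=\delta_0=c/12$, where $c$ is the constant in Theorem 6.

**Upper bound.** If $r\ge\gamma$, use (1). Suppose $r<\gamma$. For $\delta=0$, use Theorem 6(i), noting that $m\le\gamma$ by (1). For $0<\delta\le\delta_0$, we have $\mathsf C(\alpha P)+R_2(\alpha)\le\mathsf C(P)$, so Theorem 7(i) bounds the gain by
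$$\min\Big\{\frac{4r}\delta,\ 3\sqrt{\gamma r}\Big\}\le\frac{8r}{\delta+\sqrt{r/\gamma}}.$$

**Lower bound.** Let receiver 1 add independent $\mathcal N(0,\delta)$ noise to its outputs. This produces the equal-variance channel with signal-to-noise ratio $\tilde P=P/(1+\delta)\ge P/2$. The added noise can afterwards be fixed to a deterministic sequence, since our codes meet the power constraint for every realization.

If $R_1=R_2\ge\mathsf C(\tilde P)/2$, then $m\ge\gamma/12$. By Theorem 6(ii), any total feedback rate $\rho\le\gamma$ therefore achieves the sum rate
$$\mathsf C(\tilde P)+c_1\sqrt{\gamma\rho}\ge\mathsf C(P)-\frac{\delta\gamma}2+c_1\sqrt{\gamma\rho}.$$

If $\delta\le c_1\sqrt{\bar r/\gamma}$, take $\rho=\bar r$. The gain is then at least $\frac{c_1}2\sqrt{\gamma\bar r}$.

Otherwise, take $\rho=\delta^2\gamma/c_1^2\in(\bar r,\gamma]$. Use the scheme for a fraction $\bar r/\rho$ of the time, and send only to receiver 1 at rate $\mathsf C(P)$ for the rest. The gain is at least
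$$\frac{\bar r}\rho\cdot\frac{\delta\gamma}2=\frac{c_1^2\,\bar r}{2\delta}.$$
In both cases the claim holds with $c_0=c_1^2/2$. ∎

### B.7 Proof of Theorem 9 (Discrete Memoryless Channels)

**Upper bound.** Represent $Y_{k,i}$ as a function of $X_i$ and an independent uniform variable $Z_{k,i}$. Define $U_i$, $T_i$ and $a_{k,i}$ as in Appendix B.1. The proofs of (9) and (10) apply unchanged, with $H$ in place of $h$. Fano's inequality and $H(Y_1^n\mid M)\ge\sum_iH(Y_{1,i}\mid X_i)$ give
$$R_1+R_2\le C+\frac1n\sum_i\big[H(Y_{1,i}\mid U_i,T_i)-H(Y_{2,i}\mid U_i,T_i)\big]+o(1). \tag{16}$$

Fix $i$, $k$ and a value of $(U_i,T_i)$. Let $\pi$ be the conditional law of $X_i$, and let $\rho_x$ be the conditional law of $Y_{k,i}$ given also $X_i=x$. Write $W_x=W(\cdot|x)$, and put
$$\rho=\sum_x\pi(x)\rho_x,\qquad\nu=\sum_x\pi(x)W_x,\qquad a=\sum_x\pi(x)\,\mathsf{KL}(\rho_x\|W_x).$$
The law $\nu$ does not depend on $k$. By data processing, $\mathbb Ea\le a_{k,i}$. We have
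$$H(\rho)-H(\nu)=-\mathsf{KL}(\rho\|\nu)+\sum_x\pi(x)\sum_y\big(\rho_x(y)-W_x(y)\big)\log\frac1{\nu(y)}.$$

Let $\omega$ be the smallest positive entry of $W$. The law $\rho_x$ is supported on the support of $W_x$, where $0\le\log\frac1{\nu}\le\log\frac1{\omega\pi(x)}$. Also $\mathsf{KL}(\rho\|\nu)\le a$ by convexity. The Pinsker and Cauchy–Schwarz inequalities give
$$|H(\rho)-H(\nu)|\le a+\Gamma\sqrt{a/2},\qquad\Gamma^2=\max_\pi\sum_x\pi(x)\log^2\frac1{\omega\pi(x)}<\infty.$$
By Jensen's inequality and (9), the average in (16) is at most
$$r+\Gamma\big(\sqrt{r_1/2}+\sqrt{r_2/2}\big)\le r+\Gamma\sqrt r.$$

**Lower bound.** Take a capacity-achieving input under which the information density has variance $v>0$. Then $C>0$. The conditional mean of the information density equals $C$ at every input in the support. Hence the information densities at the two receivers are uncorrelated.

Put $\theta=\ell C$ and $\sigma=\sqrt{\ell v}$. By the central limit theorem, (13) and (14) hold with $C'=C$ and a fixed $p>0$, for all large $\ell$. By symmetry assume $r_1\ge r/2$, and take $\ell=\lceil2/r\rceil$. For small $r$, (15) gives
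$$C_{\rm sum}\ge C+\frac p{24}\sqrt{\frac v\ell}=C+\Omega(\sqrt r)$$
provided that the region in (15) is nonempty. To avoid this proviso, apply Proposition 5 directly. Its proof achieves the sum rate $C+(g-2\log2)/L$, which is at least $C+p\sigma/(24\ell)$ by the estimates following (14). ∎

## References

1. V. Bentkus. On the dependence of the Berry–Esseen bound on dimension. *J. Statist. Plann. Inference*, 2003.
2. P. Bergmans. A simple converse for broadcast channels with additive white Gaussian noise. *IEEE Trans. Inf. Theory*, 1974.
3. C. Borell. Positivity improving operators and hypercontractivity. *Math. Z.*, 1982.
4. T. Cover. Broadcast channels. *IEEE Trans. Inf. Theory*, 1972.
5. G. Dueck. Partial feedback for two-way and broadcast channels. *Information and Control*, 1980.
6. A. El Gamal. The feedback capacity of degraded broadcast channels. *IEEE Trans. Inf. Theory*, 1978.
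7. A. El Gamal, A. Gohari and C. Nair. A strengthened cutset upper bound on the capacity of the relay channel and applications. arXiv:2101.11139.
8. A. El Gamal and Y.-H. Kim. *Network Information Theory*. Cambridge University Press, 2011.
9. M. Gastpar, A. Lapidoth, Y. Steinberg and M. Wigger. Coding schemes and asymptotic capacity of the Gaussian broadcast and interference channels with feedback. arXiv:1003.6082.
10. L. Georgiadis and L. Tassiulas. Broadcast erasure channel with feedback: capacity and algorithms. *NetCod*, 2009.
11. D. Guo, S. Shamai and S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inf. Theory*, 2005.
12. O. Kosut, M. Effros and M. Langberg. Every bit counts: second-order analysis of cooperation in the multiple-access channel. *ISIT*, 2021.
13. S.-C. Lin, I-H. Wang and A. Vahid. Capacity of broadcast packet erasure channels with single-user delayed CSI. *IEEE Trans. Inf. Theory*, 2021.
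14. J. Liu and A. Özgür. Capacity upper bounds for the relay channel via reverse hypercontractivity. arXiv:1811.11303.
15. J. Liu, R. van Handel and S. Verdú. Second-order converses via reverse hypercontractivity. *Math. Stat. Learn.*, 2020.
16. P. Noorzad, M. Effros and M. Langberg. The unbounded benefit of encoder cooperation for the $k$-user MAC. *IEEE Trans. Inf. Theory*, 2018.
17. L. Ozarow and S. Leung-Yan-Cheong. An achievable region and outer bound for the Gaussian broadcast channel with feedback. *IEEE Trans. Inf. Theory*, 1984.
18. S. R. B. Pillai and V. Prabhakaran. On the noisy feedback capacity of Gaussian broadcast channels. arXiv:1502.04806.
19. Y. Polyanskiy, H. V. Poor and S. Verdú. Channel coding rate in the finite blocklength regime. *IEEE Trans. Inf. Theory*, 2010.
20. A. N. Ravi, S. R. B. Pillai, V. Prabhakaran and M. Wigger. On the capacity enlargement of Gaussian broadcast channels with passive noisy feedback. arXiv:2009.08765.
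21. A. Sgarro. Source coding with side information at several decoders. *IEEE Trans. Inf. Theory*, 1977.
22. O. Shayevitz and M. Wigger. On the capacity of the discrete memoryless broadcast channel with feedback. *IEEE Trans. Inf. Theory*, 2013.
23. V. Strassen. Asymptotische Abschätzungen in Shannons Informationstheorie. *Trans. Third Prague Conf. Inf. Theory*, 1962.
24. A. Vahid. Distortion-based outer-bounds for channels with rate-limited feedback. *ISIT*, 2021.
25. R. Venkataramanan and S. S. Pradhan. An achievable rate region for the broadcast channel with feedback. *IEEE Trans. Inf. Theory*, 2013.
26. C.-C. Wang. On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback. *IEEE Trans. Inf. Theory*, 2012.
27. Y. Wu and M. Wigger. Coding schemes with rate-limited feedback that improve over the nofeedback capacity for a large class of broadcast channels. arXiv:1401.6219.
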